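\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Saturated fields with isomorphic automorphism groups are bi-interpretable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
Call the automorphism groups of two models of cardinality $\lambda$
commensurable if they have isomorphic subgroups of index at most $\lambda$.
Let $\lambda=\lambda^{\aleph_0}$ be regular. We show that saturated models of
cardinality $\lambda$, of arbitrary theories of smaller cardinality, interpret
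the same infinite fields whenever their automorphism groups are commensurable.
Consequently two saturated fields of cardinality $\lambda$ are bi-interpretable
with parameters if and only if their automorphism groups are commensurable.
\end{abstract}

\section{Introduction}

We fix a regular cardinal $\lambda$ and two saturated models $M$ and $M'$ of
cardinality $\lambda$, whose complete theories have cardinality less than
$\lambda$. \emph{Small} means of cardinality less than $\lambda$. Both models
come with their imaginary sorts, so interpretable means definable. Parameters
are allowed unless we say otherwise, type-definable sets are given by small sets
of formulas, and all fields are infinite. The pointwise stabilizer of $A$ is
written $\Aut_A(M)$. The model $M$ has the \emph{small index property} if each
subgroup of $\Aut(M)$ of index at most $\lambda$ contains $\Aut_A(M)$ for some
small $A$. A \emph{commensuration} is an isomorphism of abstract groups
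$\varphi:H\to H'$, where $H\leq\Aut(M)$ and $H'\leq\Aut(M')$ have index at most
$\lambda$.

\begin{main}
Suppose that $M$ and $M'$ have the small index property, as they do if
$\lambda^{\aleph_0}=\lambda$. Let $\varphi:H\to H'$ be a commensuration and let
$K$ be a field definable in $M$. Then there are a field $F$ definable in $M'$,
an isomorphism $\alpha:K\to F$ and a small $A\sub M$ such that $\Aut_A(M)\leq H$
and
$$\alpha(ga)=\varphi(g)\,\alpha(a)\qquad(g\in\Aut_A(M),\ a\in K).$$
\end{main}

Nothing is assumed about the two theories. If $M$ and $M'$ are themselves fields,
or differential or difference fields, it follows that a commensuration exists
exactly when they are bi-interpretable (Corollary \ref{biint}).

The hypothesis comes from the work of Lascar and Shelah and of Melles and Shelah.

\begin{theorem}
If $\lambda^{<\lambda}=\lambda$, or more generally if
$\lambda^{\aleph_0}=\lambda$, then $M$ has the small index property.
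\end{theorem}
\begin{proof}
The first case is [L Sh]. By [M Sh], if the property fails then
$\mu<\lambda<2^\mu$ for a strong limit $\mu$ of cofinality $\aleph_0$. For such
$\mu$ we have $2^\mu=\mu^{\aleph_0}\leq\lambda^{\aleph_0}$.
\end{proof}

An unstable theory has a saturated model larger than itself only in cardinals
with $\lambda^{<\lambda}=\lambda$ [Sh, VIII.4.7]. So for unstable theories both
the regularity of $\lambda$ and the small index property are automatic. We do not
treat saturated models of singular cardinality.

The purpose of the small index property is to recover a structure from its
automorphism group, and Lascar's survey [L3] is organized around this problem.
For countable $\aleph_0$-categorical structures the topological group determines
the structure up to bi-interpretability [A Z]. Lascar recovered $G$-finite
$\aleph_0$-categorical theories from their categories of models [L1]. For
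arbitrary countable theories he showed, under hypotheses on cardinal arithmetic,
that $\Aut(M)$ determines the topology given by the strong automorphisms over
finite sets ([L2], [L3, \S5]). For particular theories more is known. Evans and
Lascar [E L] proved under the continuum hypothesis that all automorphisms of
$\Aut(\mathbb C)$ are inner. Kossak and Schmerl [K S] treated countable
arithmetically saturated models of arithmetic, and Paolini and Pisciotta [P P]
treat a class of countable saturated structures.

Outside the $\aleph_0$-categorical case there is an obstacle that no topology on
the group removes. Even the action of $\Aut(M)$ on $M$ gives the type spaces only
as sets, and does not say which invariant relations are definable. For example,
let $X$ be a countably infinite compact Hausdorff space. Take a map from a set
onto $X$ with fibres of size $\lambda$, and name the preimages of the clopen sets.
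This structure is saturated, and its group is $\mathrm{Sym}(\lambda)^\omega$ for
every $X$. Its Morley rank is $2$ for $X=\omega+1$ and infinite for
$X=\omega^\omega+1$, and these two structures are not bi-interpretable. The Main
Theorem says that the definability of a field is never lost in this way.
Bi-interpretability is also the most one can ask for, since $\mathbb Q$ and
$\mathbb Q(i)$ are bi-interpretable by [R].

The proof goes as follows. An ultrapower of $M'$ gives a way of taking limits of
automorphisms of $M$, and we must show that these limits respect the operations
of $K$. We prove this first for the automorphisms of an expansion of $M$ in which
the affine group of $K$ has a definable invariant measure. We then remove the
expansion by using two copies of it in general position. This makes $K$
type-definable in $M'$. The same argument, applied in $M'$ to a ring built from
small neighbourhoods of $K$, makes it definable.

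Several tools are borrowed. Passing from automorphisms to elementary embeddings
goes back to [L1] and [L2]. Lemmas \ref{exist} and \ref{wide} on measures are
from Hrushovski [H], and are proved here for completeness. Lemma \ref{rewrite}
adapts the argument with paths of length three in the proof of the
Balog--Szemer\'edi--Gowers theorem [S Sz V]. Existentially closed partial
automorphisms, as in Lemma \ref{two}, are used in [L Sh].

\begin{defi}
$M$ and $M'$ are \emph{linked} if their automorphism groups are identified with
one group $G$ in such a way that for every small subset $A$ of either model there
is a small subset $B$ of the other with $G_B\leq G_A$. Here $G_A$ is the
pointwise stabilizer. We say that $B$ \emph{supports} $A$.
\end{defi}

\begin{lemma}\label{link}
Suppose that $\varphi$ is as in the Main Theorem, or that $\varphi$ links $M$ and
$M'$. Then there are small $N\prec M$ and $N'\prec M'$, containing any given
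small sets, such that $\varphi(\Aut_N(M))=\Aut_{N'}(M')$ and $\varphi$ links $M$
and $M'$ with $N$ and $N'$ named.
\end{lemma}
\begin{proof}
In the first case, for $a\in M$ the group $\varphi(H\cap\Aut_a(M))$ has index at
most $\lambda$ in $\Aut(M')$, so it contains the stabilizer of a small set. As
$\lambda$ is regular, the same holds with a small set in place of $a$. In the
second case this is the definition. The same applies to $\varphi^{-1}$. So we can
choose increasing chains of small models with $\Aut_{N_0}(M)\leq H$ and
$$\varphi(\Aut_{N_{n+1}}(M))\leq\Aut_{N'_n}(M')\leq\varphi(\Aut_{N_n}(M))
\qquad(n<\omega).$$
Let $N$ and $N'$ be their unions.
\end{proof}

When we \emph{name} parameters in a linked pair, we always do so by this lemma.

\begin{lemma}\label{gen}
Let $M^+$ be a saturated structure of cardinality $\lambda$ in a small language.
Let $V$ be a $\emptyset$-definable vector space over a $\emptyset$-definable
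field $F$. There are $b\in V$ and $c\in F^\times$ such that every element of $V$
has the form
$$(k_1b-k_2b)/k_3c\qquad\text{with }k_1,k_2,k_3\in\Aut(M^+).$$
\end{lemma}
\begin{proof}
The abelian group $V$ has a translation invariant finitely additive probability
measure on all its subsets. Choose $b$ so that each formula of $\tp(b)$ has
positive measure. Let $(u_l)_{l<\omega}$ be a nonconstant indiscernible sequence
in $F$, and let $c=u_1-u_0$.

Given $v\in V$, let $(u'_l)$ be a conjugate of $(u_l)$ which is indiscernible
over $v$. For $\theta\in\tp(b)$ the sets $\theta(V)+u'_lv$ have the same positive
measure. So two of them meet, and by indiscernibility the first two do. By
saturation there are conjugates $b_1,b_2$ of $b$ with $b_1-b_2=(u'_1-u'_0)v$.
\end{proof}

\begin{coro}\label{inv}
An $\Aut(M)$-invariant homomorphism between $\emptyset$-definable fields is
definable. So is an invariant derivation of such a field.
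\end{coro}
\begin{proof}
Let $\delta$ be the map, and take $b,c$ for its domain from Lemma \ref{gen}. The
graph of $\delta$ is the image under a rational map of the set of realizations of
$\tp(b,\delta b)\times\tp(b,\delta b)\times\tp(c,\delta c)$. So it is
type-definable. By compactness, a function with definable domain and
type-definable graph is definable.
\end{proof}

\begin{lemma}\label{force}
It is enough to prove the conclusion of the Main Theorem for linked pairs under
the assumption $\lambda^{<\lambda}=\lambda$.
\end{lemma}
\begin{proof}
By Lemma \ref{link} we may assume that $\varphi$ links $M$ and $M'$. Collapse
$\lambda^{<\lambda}$ to $\lambda$ with conditions of size less than $\lambda$. No
small sequences are added. So $M$ and $M'$ stay saturated, and
$\lambda^{<\lambda}=\lambda$ in the extension.

A new automorphism $g$ of $M$ agrees on each small set with an old one. For
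$e\in M'$ put $\varphi(g)e=\varphi(f)e$, where $f$ is old and agrees with $g$ on
a support of $e$. This is well defined, elementary in $e$ and multiplicative in
$g$, and the same construction for $\varphi^{-1}$ gives its inverse. Thus $M$ and
$M'$ are still linked, and we obtain $F$, $A$ and $\alpha$ in the extension. The
field $F$ and the set $A$ are old. Name $A$ and the parameters of $K$ and $F$,
and apply Lemma \ref{gen} to $K$ in the ground model. Then $\alpha$ is determined
by $\alpha(b)$, $\alpha(c)$ and its equivariance under old automorphisms. So
$\alpha$ is old as well.
\end{proof}

From now on $M$ and $M'$ are linked with common group $G$, and, until the Main
Theorem is proved, $\lambda^{<\lambda}=\lambda$.

\section{Constructing homomorphisms from limits of automorphisms}

In this section $U$ is an ultrafilter on a small set $I$. The ultrapower $G^U$
acts by automorphisms on $M^U$ and on $M'^U$. Since $M'^U$ has cardinality
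$\lambda$, there is an elementary embedding $j:M'^U\to M'$, and we fix one.

\begin{defi}
Let $g\in G^U$ and $a\in M$. Take a small $S'\sub M'$ supporting $a$, and
$f\in G$ agreeing on $S'$ with the elementary map $j\circ g$. Put $[g]a=fa$.
\end{defi}

This does not depend on $S'$ or $f$. On each small set, the map $[g]:M\to M$
agrees with an element of $G$. Replacing $j$ by $f\circ j$, for $f\in G$,
replaces $[g]$ by $f\circ[g]$. In this way we can make $j$ the identity on any
small set that we wish to name, and then naming it merely restricts
$g\mapsto[g]$ to a subgroup.

\begin{lemma}\label{limit}
Let $g,k,g_1,\dots,g_n\in G^U$ and $a,a_1,\dots,a_n\in M$.
\begin{enumerate}
\item If $f\in G$ then $[gf]a=[g](fa)$.
\item There is a small $S\sub M$, depending only on $a$, such that $[gk]a=[g]a$
whenever $k\in(G_S)^U$.
\item The tuples $([kg_l]a_l)_{l\leq n}$ and $([g_l]a_l)_{l\leq n}$ have the same
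type.
\item If $a\in N\prec M$ with $N$ small, and $k\in(G_N)^U$, then $[gk]a=[g]a$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. If $S'$ supports $a$ then $fS'$ supports $fa$.

2. Let $S$ support a support of $a$.

3. Let $S'$ support all the $a_l$. The tuples $(jkg_lS')_l$ and $(jg_lS')_l$ have
the same type in $M'$. So one element of $G$ takes the second to the first, and
it takes each $[g_l]a_l$ to $[kg_l]a_l$.

4. Take $S\supseteq N$ as in 2, and enumerate it. Let $q$ be an extension of
$\tp(S/N)$ to $M$ which is finitely satisfiable in $N$, and so $G_N$-invariant.
Fix $s\in G_N$ such that $sS$ realizes $q|S$. Given $f\in G_N$, let $S''$ realize
$q|(S\cup fS)$. Both $S''$ and $f^{-1}S''$ realize $q|S$. Hence
$S''=usS=fvsS$ for some $u,v\in G_S$, and $f=usws^{-1}v^{-1}$ for some
$w\in G_S$. Doing this in each coordinate gives $k=usws^{-1}v^{-1}$ with
$u,v,w\in(G_S)^U$. As $s$ fixes $a$, parts 2 and 1 let us delete these five
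factors from $[gk]a$, starting at the right.
\end{proof}

For a commutative ring $R$, let $\Aff(R)$ be the group of maps $x\mapsto ux+r$
with $u\in R^\times$ and $r\in R$. Let $\hat R$ be a commutative ring which is
type-definable over $\emptyset$ in $M$.

\begin{defi}
An expansion $M^+$ of $M$ in a small language is \emph{good for} $(F,R)$ if
\begin{enumerate}
\item $M^+$ is saturated and has Skolem functions;
\item $R$ is a local subring of $\hat R$, $F$ is an infinite subfield of $R$, and
both are $\emptyset$-definable in $M^+$;
\item there is a left invariant finitely additive probability measure $\mu$ on
the $M^+$-definable subsets of $\Aff(R)$ such that, for each formula $\theta$,
the value $\mu(\theta(x,b))$ is a continuous function of $\tp_{M^+}(b)$.
\end{enumerate}
\end{defi}

For saturated expansions of $M$, being good depends only on the theory.

\begin{lemma}\label{exist}
Let $M^0$ be an expansion of $M$ in a small language satisfying condition 2, and
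let $B\sub M$ be small. There is an expansion $M^+$ of $M$, good for its own
interpretations of $F$ and $R$, whose reduct to the language of $M^0$ has the
same theory over $B$ as $M^0$.
\end{lemma}
\begin{proof}
The group $\Aff(R)$ is solvable, so it has a left invariant finitely additive
probability measure $\mu$ on all its subsets. In $\omega$ steps, add to $M^0$
Skolem functions and predicates $P_{\theta,r}(y)$ for $\mu(\theta(x,y))>r$, with
$r$ rational. Take a saturated model of cardinality $\lambda$ of the resulting
theory over $B$, and identify its reduct with $M$ over $B$. In this model put
$\mu(\theta(x,b))=\sup\{r\mid P_{\theta,r}(b)\}$. The properties required of
$\mu$ follow from first order statements about the new predicates. We still have
$R\sub\hat R$, because $\hat R$ is type-definable over $\emptyset$.
\end{proof}

Until Theorem \ref{hom} is proved, fix $M^+$ good for $(F,R)$, and put
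$\Gamma=\Aff(R)$. Types are taken in $M^+$. A partial type of an element of
$\Gamma$ is \emph{wide} if its finite conjunctions have positive measure, and $y$
is \emph{wide over} $B$ if $\tp(y/B)$ is wide. A wide partial type over $B$
extends to a wide complete type over any larger set. If $y$ is wide over $B$ and
$a\in\Gamma\cap\dcl(B)$, then $ay$ is wide over $B$.

\begin{lemma}\label{wide}
\begin{enumerate}
\item If $y$ is wide over $Bb$, then $\tp(y/Bb)$ does not divide over $B$.
\item Let $\theta(w,y)$ and $\psi(w,z)$ be formulas without parameters. For $y$
wide over $b$, the number $\mu(\theta(w,y)\wedge\psi(w,b))$ depends only on
$\tp(y)$ and $\tp(b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Among infinitely many sets of the same positive measure there are, for each
$n$, some $n$ with a common point.

2. Fix an extension $q$ of $\tp(b)$ to $M^+$ which is finitely satisfiable in the
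model $\dcl(\emptyset)$. By 1 there is a Morley sequence $(b_l)_{l<\omega}$ of
$q$ with $\tp(yb_l)=\tp(yb)$ for all $l$. Continue it by letting $b_{\omega+l}$
realize the restriction of $q$ to $y$ and the earlier terms. Let $v_l$ be the
characteristic function of $\psi(w,b_l)$ and $u$ that of $\theta(w,y)$, with the
inner product given by $\mu$. By indiscernibility, $\langle v_l,v_m\rangle$ is
the same for all $l\neq m$. So the vectors $v_l-v_{\omega+l}$ are orthogonal and
bounded, and their averages tend to $0$. They all have the same inner product
with $u$, which is therefore $0$. Thus the number in question is
$\langle u,v_\omega\rangle$, and this depends only on $\tp(y)$ and $q$.
\end{proof}

\begin{defi}
A finite tuple $x$ from $M^U$ is \emph{steady} if $x=ka$ for some
$k\in\Aut(M^+)^U$ and some tuple $a$ from $M$. Equivalently, $x$ is represented
by tuples which all have the same type. We then put $h(x)=[k]a$.
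\end{defi}

To see that $h$ is well defined, suppose $ka=k'a'$. Then $a'=fa$ for some
$f\in\Aut(M^+)$. The element $k^{-1}k'f$ fixes $a$, so almost all its coordinates
fix the model $\dcl(a)$. Hence $[k']a'=[k'f]a=[k]a$ by Lemma \ref{limit}.

If the \emph{pair} $(a,b)$ from $\Gamma^U$ is steady, then $ab$ and $a^{-1}b$ are
steady, and in $\Aff(\hat R)$ we have $h(ab)=h(a)h(b)$ and
$h(a^{-1}b)=h(a)^{-1}h(b)$. The difficulty is that a pair of steady elements need
not be steady. The next lemma joins any such pair by a path of three steady
pairs.

\begin{lemma}\label{rewrite}
Let $q_1,q_2$ be complete types over $\emptyset$ of elements of $\Gamma$. There
are complete types $\rho_1,\rho_2,\rho_3$ over $\emptyset$ of pairs with the
following property. If $a$ realizes $q_1$, $b$ realizes $q_2$, and $B$ is a small
set containing them, then there are $y$ wide over $B$ and $w$ wide over $By$ such
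that
$$\tp(a,y)=\rho_1,\qquad\tp(y,w)=\rho_2,\qquad\tp(b,w)=\rho_3.$$
\end{lemma}
\begin{proof}
Take realizations $a_0,b_0$ of $q_1,q_2$, then $y_0$ wide over $a_0b_0$, then
$w_0$ wide over $a_0b_0y_0$. These define the $\rho_l$. Given $a,b,B$, the type
$\rho_1(a,y)$ is wide, so it has a realization $y$ wide over $B$. By Lemma
\ref{wide}(2), each finite conjunction from $\rho_2(y,w)\cup\rho_3(b,w)$ has the
same measure as the corresponding one over $y_0,b_0$. So this partial type in $w$
is wide.
\end{proof}

If $y$ and $w$ satisfy the three displayed equations, we say that $(a,b)$
\emph{rewrites to}
$$(z_1,z_2,z_3)=(ay,\ y^{-1}w,\ w^{-1}b).$$
Then $ab=z_1z_2z_3$, and the type of each $z_l$ depends only on $q_1$ and $q_2$.
For $y$ and $w$ as in the lemma, $z_1$ is wide over $B$ and $z_2$ is wide over
$Bz_1$. Fix the $\rho_l$ once for each pair of types. To rewrite a word
$\bar a=(a_1,\dots,a_m)$, rewrite $(a_1,a_2)$, then rewrite the pair consisting
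of the last letter obtained and $a_3$, and so on. The resulting relation between
words $\bar a$ and $\bar z$ is $\Aut(M^+)$-invariant and preserves the product of
the letters. It has two further properties.
\begin{itemize}
\item[(a)] Every $\bar a$ rewrites to some $\bar z$ in which each letter but the
last is wide over $\bar a$ and the earlier letters.
\item[(b)] Let $\bar a$ and $\bar z$ be words in $\Gamma^U$. Suppose that the
letters of $\bar a$ are steady and that $\bar a$ rewrites to $\bar z$ in almost
every coordinate. Then the letters of $\bar z$ are steady and
$\prod h(a_l)=\prod h(z_l)$.
\end{itemize}
For (b) it is enough to consider one step. There the pairs $(a,y)$, $(y,w)$ and
$(b,w)$ are steady, so
$$h(z_1)h(z_2)h(z_3)=h(a)h(y)\cdot h(y)^{-1}h(w)\cdot h(w)^{-1}h(b)=h(a)h(b).$$

\begin{theorem}\label{hom}
The restriction of $h$ to the steady elements of $R^U$ extends uniquely to a ring
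homomorphism $h:R^U\to\hat R$.
\end{theorem}
\begin{proof}
Let $a_1,\dots,a_m\in\Gamma^U$ be steady with $a_1\cdots a_m=1$, and let
$t=h(a_1)\cdots h(a_m)$. We show that $t=1$.

First, if $(\bar c^{\,l})_{l<\omega}$ is an indiscernible sequence of words in
$\Gamma$ with product $1$, then $\bar c^{\,0}$ and $\bar c^{\,1}$ rewrite to a
common word. Indeed, take $\bar z$ for $\bar c^{\,0}$ as in (a). Its last letter
is definable over the others. By Lemma \ref{wide}(1) and left transitivity of
nondividing [T Z, 7.1.6], $\tp(\bar z/\bar c^{\,0})$ does not divide over
$\emptyset$. So some $\bar z'$ satisfies
$\tp(\bar z'\bar c^{\,0})=\tp(\bar z'\bar c^{\,1})=\tp(\bar z\bar c^{\,0})$.

Now fix a nonconstant indiscernible sequence in $\Gamma$. In each coordinate
$i\in I$ choose a conjugate of it which is indiscernible over the $i$th
coordinates of $a_1,\dots,a_m$. This gives elements $\gamma_l\in\Gamma^U$ for
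$l<\omega$, and $(\gamma_0,\gamma_1)$ is steady. Apply the last paragraph, in
each coordinate, to the words $(\gamma_l,a_1,\dots,a_m,\gamma_l^{-1})$. By (b),
$$h(\gamma_0)\,t\,h(\gamma_0)^{-1}=h(\gamma_1)\,t\,h(\gamma_1)^{-1}.$$
So $t$ commutes with $h(\gamma_1^{-1}\gamma_0)$. Write $t(x)=ux+r$. If the fixed
sequence consists of translations by elements of $F$, then
$h(\gamma_1^{-1}\gamma_0)$ is translation by a unit of $\hat R$, and we get
$u=1$. If it consists of multiplications by elements of $F^\times$, then
$h(\gamma_1^{-1}\gamma_0)$ is multiplication by some $d$ such that $d-1$ is a
unit, and we get $r=0$. Hence $t=1$.

So $h$ extends to a homomorphism on the subgroup of $\Gamma^U$ generated by the
steady elements. By Lemma \ref{gen}, every $r\in R^U$ is $(b-b')c^{-1}$ with
$b,b',c$ steady and $c$ a unit. Therefore translation by $r$ lies in this
subgroup, and its image is a translation, by $h(r)$ say. This map $h$ is
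additive and extends the given one. Conjugating translations by multiplications
gives
$$h(cr)=h(c)h(r)\qquad\text{for all }r\in R^U$$
when $c$ is a steady unit. The $c$ satisfying this identity form a subring. As
$R$ is local, one of $c$ and $1-c$ is always a unit, so the subring contains all
steady elements. These generate $R^U$, which also gives uniqueness.
\end{proof}

\begin{coro}\label{compat}
Suppose that $M^+$ is good for $(F,R)$ and is a reduct of $M^{++}$, which is good
for $(F',R')$. Suppose that $R$ is a subring of $R'$, and likewise for the
ambient rings. Then the homomorphism given by $M^{++}$ extends the one given by
$M^+$.
\end{coro}
\begin{proof}
They agree on the elements of $R^U$ which are steady for $M^{++}$. These generate
$R^U$, by Lemma \ref{gen} applied in $M^{++}$.
\end{proof}

We now remove the expansion. Let $K$ be a $\emptyset$-definable field of $M$.
For the rest of the section $\hat R=K$, and good means good for $(K,K)$.

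\begin{lemma}\label{two}
There are a small $A\sub M$ and a good expansion $M^{12}$ with good reducts $M^1$
and $M^2$ such that, whenever small tuples $x$ and $x'$ have the same type over
$A$ in $M$, some tuple realizes
$$\tp_{M^1}(x/A)\cup\tp_{M^2}(x'/A).$$
\end{lemma}
\begin{proof}
Let $M^1$ be good. We build a small partial elementary map $f$ of $M$. Consider a
pair of $M^1$-formulas $\theta$ and $\psi$, with parameters in the domain and in
the range of the map built so far, respectively. If that map has an extension,
elementary in $M$, which takes a realization of $\theta$ to a realization of
$\psi$, add one such pair of realizations. Treat all pairs of formulas in turn,
and repeat $\omega$ times. Let $A$ be the domain of the resulting map $f$, and
extend $f$ to $\sigma\in G$. Let $M^2$ be the expansion of $M$ for which
$\sigma:M^2\to M^1$ is an isomorphism.

Suppose that $\tp_M(x/A)=\tp_M(x'/A)$, that $\theta\in\tp_{M^1}(x/A)$ and that
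$\psi\in\tp_{M^2}(x'/A)$. Then $f\cup\{x\mapsto\sigma x'\}$ is elementary in $M$.
By the construction of $f$, a tuple from $A$ satisfies $\theta\wedge\psi$. So a
type over $A$ in $M^1$ and a type over $A$ in $M^2$ with the same reduct to $M$
have a union which is finitely satisfiable in $A$. Since $M^1$ and $M^2$ are
saturated, this covers all such types, and it is a property of the theory over
$A$ of the combined structure $(M^1,M^2)$. Apply Lemma \ref{exist} to that
structure and $A$ to get $M^{12}$, and replace $M^1,M^2$ by its reducts.
\end{proof}

\begin{theorem}\label{equiv}
There is a small $A\sub M$ such that, for all $U$ and $j$, there is a field
embedding $h:K^U\to K$ with
$$h(ga)=[g]a\qquad(g\in(G_A)^U,\ a\in K).$$
\end{theorem}
\begin{proof}
Take $A$, $M^1$, $M^2$ and $M^{12}$ from Lemma \ref{two}. By Corollary
\ref{compat}, the three expansions give the same homomorphism $h$.

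Let $g=(g_i)\in(G_A)^U$ and $a\in K$. Let $N\prec M$ be small and contain $a$,
and enumerate it. For each $i$, some tuple has the type of $g_iN$ in $M^1$ and
the type of $N$ in $M^2$. So there are $k\in\Aut(M^1)^U$ and $k'\in\Aut(M^2)^U$
such that $g$ and $kk'$ agree on $N$ in every coordinate. By Lemma \ref{gen} in
$M^1$, write
$$k'a=(k_1b-k_2b)/k_3c,\qquad k_1,k_2,k_3\in\Aut(M^1)^U.$$
The left side is steady for $M^2$, and the three terms on the right are steady
for $M^1$. Applying $h$ gives $[k']a=([k_1]b-[k_2]b)/[k_3]c$. By parts 4 and 3 of
Lemma \ref{limit},
$$[g]a=[kk']a=([kk_1]b-[kk_2]b)/[kk_3]c.$$
As $kk_l\in\Aut(M^1)^U$, the right side is
$h\big((kk_1b-kk_2b)/kk_3c\big)=h(kk'a)=h(ga)$.
\end{proof}

\section{The proof of the reconstruction theorem}

\begin{lemma}\label{typedef}
Let $K$ be a field definable in $M$. After naming parameters, there is a
$G$-equivariant isomorphism $\alpha$ from $K$ onto a field $F$ which is
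type-definable over $\emptyset$ in a single sort of $M'$.
\end{lemma}
\begin{proof}
Name the parameters of $K$, and then the set $A$ of Theorem \ref{equiv}. That
theorem now holds for all $g\in G^U$. Take $b,c\in K$ from Lemma \ref{gen}, and a
small tuple $s$ from $M'$ supporting both. Let $Y$ be the set of triples of
realizations of $\tp(s)$. The map
$$\pi(g_1s,g_2s,g_3s)=(g_1b-g_2b)/g_3c\qquad(g_1,g_2,g_3\in G)$$
from $Y$ to $K$ is well defined, equivariant and onto.

Let $P\in\mathbb Z[X_1,\dots,X_n]$. Whether $P(\pi y_1,\dots,\pi y_n)=0$ depends
only on the type of $\bar y\in Y^n$ in $M'$. We claim that this condition and its
negation are both closed. A point in the closure of a set of types is the limit,
along an ultrafilter $U$ on a small set, of types from that set. Let these be
realized by $(g_{l,i}s)_{l<3n}$ for $i\in I$, and let $g_l\in G^U$ be the
corresponding elements. The limit type is realized by $(jg_ls)_{l<3n}$. For the
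first triple we have
$$\pi(jg_0s,jg_1s,jg_2s)=([g_0]b-[g_1]b)/[g_2]c=h\big((g_0b-g_1b)/g_2c\big),$$
and likewise for the others. Since $h$ is a field embedding, $P$ vanishes at the
limit if and only if it vanishes for almost all $i$. This proves the claim.

So the relations $\pi y=\pi y'$, $\pi y+\pi y'=\pi y''$ and
$\pi y\cdot\pi y'=\pi y''$ are defined on $Y$ by formulas. These use only a
finite subtuple of each variable. Let $Y_0$ be the projection of $Y$ to that
subtuple. It is type-definable, and $\pi$ factors through it. By compactness, the
first formula defines an equivalence relation on a definable superset of $Y_0$.
Let $F$ be the image of $Y_0$ in the quotient.
\end{proof}

A type-definable field need not be definable, and it remains to show that this
one is. Let $F$ be any field type-definable over $\emptyset$ in a sort of $M'$.
By compactness its operations $+,-,\cdot,{}^{-1}$ extend to
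$\emptyset$-definable functions on the sort. A \emph{space} is a type-definable
subset of the sort which is an $F$-vector space under these operations. A pair
$(W,Z)$ of spaces is \emph{multiplicative} if $F\sub W\cap Z$ and multiplication
is a symmetric $F$-bilinear map $W\times W\to Z$.

\begin{lemma}\label{spaces}
Suppose that $F$ is not definable. Then there are a small infinite cardinal
$\kappa$, a decreasing sequence of spaces $(W_\xi)_{\xi<\kappa}$, a space $Z$ and
elements $x_\xi\in W_\xi$ such that
\begin{enumerate}
\item $\bigcap_\xi W_\xi=F$ and $(W_0,Z)$ is multiplicative;
\item for every sequence $(\eps_\xi)_{\xi<\kappa}$ in $F$ there are a
multiplicative pair $(W',Z')$ with $W_0\sub W'$ and $Z\sub Z'$, and elements
$x'_\xi\in W'$ with $(x_\xi-\eps_\xi)x'_\xi=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\kappa$ be the least number of formulas over $\emptyset$ needed to define
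$F$. By compactness, each $\emptyset$-definable $X\supseteq F$ contains a
$\emptyset$-definable $X'\supseteq F$ such that the operations map $X'$ into $X$
and the field axioms, written as universal sentences, hold for arguments in $X'$.
Iterating, $X$ contains a field which contains $F$ and is defined by countably
many formulas.

If $\kappa>\omega$, then $F$ is therefore the intersection of a decreasing
sequence of fields $(W_\xi)_{\xi<\kappa}$, each defined by fewer than $\kappa$
formulas. None of them equals $F$. Take $x_\xi\in W_\xi\setminus F$ and
$Z=W'=Z'=W_0$.

Let $\kappa=\omega$. Write $F=\bigcap_nX_n$, where the $X_n$ are definable and
decreasing, the operations map $X_{n+1}$ into $X_n$, and the field axioms hold on
$X_0$. If $a_l\in X_{n_l}$ and $\sum_l2^{-n_l}\leq2^{-n}$, then the finite sum
$\sum_la_l$ does not depend on order or bracketing, and lies in $X_n$. This
follows by induction on the number of terms, adding first the two with largest
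$n_l$. It justifies the rearrangements below.

Let $d\geq10$, and let $V_n\sub X_{n+d+2}$ be spaces for $n<\omega$. Put
$$S_n=\bigcap_{k\geq n}\big(V_n+\dots+V_{k-1}+X_{k+d}\big).$$
The sets being intersected decrease with $k$. Sums of two elements of the set
with index $k+2$, and multiples of its elements by $F$, lie in the set with index
$k$. So $S_n$ is a space contained in $X_{n+d}$. By saturation,
$S_n=V_n+S_{n+1}$.

Choose $x_n\in X_{n+30}\setminus F$. Let $W_n$ be the space $S_n$ obtained from
$V_n=F+Fx_n$ and $d=20$. The $W_n$ decrease to $F$, and $x_n\in W_n$. The spaces
$P_n=W_n+x_nW_n$ are contained in $X_{n+17}$. Let $Z$ be the space $S_0$ obtained
from the $P_n$ and $d=15$. From $W_n=V_n+W_{n+1}$ and the identity
$$(v+u)(v'+u')=v(v'+u')+v'u+uu'$$
we get $W_nW_n\sub P_n+W_{n+1}W_{n+1}$, where $W_nW_n$ is the set of products.
Also $W_kW_k\sub X_{k+15}$. Hence $W_0W_0\sub Z$, which proves 1.

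For 2, let $x'_n=(x_n-\eps_n)^{-1}$, which lies in $X_{n+28}$. Repeat the
construction with $V'_n=F+Fx_n+Fx'_n$ and $P'_n=W'_n+x_nW'_n+x'_nW'_n$. The same
bounds hold.
\end{proof}

\begin{theorem}\label{definable}
The field $F$ of Lemma \ref{typedef} is definable in $M'$.
\end{theorem}
\begin{proof}
Suppose not. Take the objects of Lemma \ref{spaces}, and name the $x_\xi$ and the
parameters of the spaces. Let $U$ be an ultrafilter on $\kappa$ containing the
final segments, and let $x$ be the class of $(x_\xi)$. We use Section 2 with the
two models interchanged. Thus $j:M^U\to M$, and the maps $[g]$ act on $M'$. Let
$\iota:F^U\to F$ be the field embedding obtained by transporting $j:K^U\to K$
along $\alpha$. Since $a\in K$ supports $\alpha(a)$, we have $[g]e=\iota(ge)$ for
$g\in G^U$ and $e\in F$.

Make $\hat R=F\times W_0\times Z$ into a commutative local ring by
$$(a,w,z)(a',w',z')=(aa',\ aw'+a'w,\ az'+ww'+a'z).$$
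Add to $M'$ predicates for $F$, the $W_\xi$ and $Z$, and apply Lemma \ref{exist}.
We get an expansion $M^+$ of $M'$ in which the predicates define subsets
$F^+\sub F$, $W^+_\xi\sub W_\xi$ and $Z^+\sub Z$, and which is good for
$(F^+,R^+)$, where $R^+=F^+\times W^+_0\times Z^+$. Let $h:(R^+)^U\to\hat R$ be
given by Theorem \ref{hom}.

For each $\xi$ we have $x\in(W^+_\xi)^U$. By Lemma \ref{gen} we may write
$x=(k_1b-k_2b)/k_3c$ with $b\in W^+_\xi$, $c\in F^+$ and $k_l\in\Aut(M^+)^U$.
Then $h(0,x,0)=(0,e,0)$, where
$$e=([k_1]b-[k_2]b)/[k_3]c\in W_\xi.$$
As $e$ does not depend on $\xi$, it lies in $F$. Fix one such expression for $x$,
and let $S\sub M$ be a small set supporting $b$ and $c$. An element of $G$ fixing
the three sets $jk_lS$ pointwise fixes $e$, and hence fixes $\alpha^{-1}(e)$.
These sets lie in the elementary submodel $j(M^U)$, so $\alpha^{-1}(e)$ does too.
Thus for some $\eps=(\eps_\xi)\in F^U$,
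\begin{equation}\tag{$*$}
h(0,x,0)=(0,\iota(\eps),0).
\end{equation}

Take $W'$, $Z'$ and $x'=(x'_\xi)$ for this $\eps$ from Lemma \ref{spaces}. We
shall name the $\eps_\xi$, the $x'_\xi$ and the parameters of $W'$ and $Z'$.
First compose $j$ with an element of $G$, so that it is the identity on the model
which Lemma \ref{link} then names in $M$. This applies one automorphism to both
sides of $(*)$, so $(*)$ still holds.

Add to $M^+$ the new constants, and new predicates for $F$, $W'$ and $Z'$. Let
$B$ be a small set containing the model $N=\dcl_{M^+}(b,c)$ and its images under
all coordinates of $k_1,k_2,k_3$. Lemma \ref{exist} gives an expansion $M^{++}$
with the same theory over $B$, which is good for $(F^{++},R^{++})$. Here
$R^{++}$ is a subring of $F\times W'\times Z'$, and
$$(\eps,0,0),\ (0,x',0)\in(R^{++})^U.$$
Replace $M^+$ by the reduct of $M^{++}$ to its language. Each $k_l$ agrees on
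$N$, in every coordinate, with an element of the new $\Aut(M^+)^U$. So $(*)$ is
preserved, by Lemma \ref{limit}(4).

By Corollary \ref{compat}, $h$ extends to the homomorphism on $(R^{++})^U$ given
by $M^{++}$. On $(F^{++})^U$ this homomorphism equals $\iota$, because the two
agree on steady elements. It fixes the steady elements $(0,1,0)$ and $(0,0,1)$.
By $(*)$ it sends
$$(0,x-\eps,0)=(0,x,0)-(\eps,0,0)(0,1,0)$$
to $0$. But $(0,x-\eps,0)(0,x',0)=(0,0,1)$, a contradiction.
\end{proof}

Lemma \ref{force}, Lemma \ref{typedef} and Theorem \ref{definable} together prove
the Main Theorem. We no longer assume $\lambda^{<\lambda}=\lambda$.

\begin{coro}\label{biint}
Let $K$ and $L$ be fields, each possibly equipped with finitely many derivations
and endomorphisms. Suppose that both are saturated of uncountable regular
cardinality $\lambda$ and have the small index property, as they do if
$\lambda^{\aleph_0}=\lambda$. Then the following are equivalent.
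\begin{enumerate}
\item $\Aut(K)$ and $\Aut(L)$ have isomorphic subgroups of index at most
$\lambda$.
\item $K$ and $L$ are bi-interpretable with parameters.
\end{enumerate}
Moreover, every commensuration agrees, on the stabilizer of a small set, with the
map induced by a bi-interpretation.
\end{coro}
\begin{proof}
$1\Rightarrow2$. Apply the Main Theorem to the commensuration and to its inverse,
and name all parameters involved. Then $K$ and $L$ are linked, and there are
equivariant field isomorphisms $\alpha:K\to K_1$ and $\beta:L\to L_1$, with $K_1$
definable in $L$ and $L_1$ definable in $K$. The operators of $K$, transported to
$K_1$, are invariant, so they are definable by Corollary \ref{inv}. Thus $\alpha$
is an interpretation of $K$ in $L$, and likewise for $\beta$. Both extend
equivariantly to imaginaries. The composite $\beta\alpha$ is an invariant
isomorphism from $K$ onto a field definable in $K$, so it is definable by
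Corollary \ref{inv}. The same holds for $\alpha\beta$. The last assertion is the
equivariance of $\alpha$ and $\beta$.

$2\Rightarrow1$. Let $\alpha$ and $\beta$ form a bi-interpretation with finite
tuples of parameters $a$ from $K$ and $b$ from $L$. Then
$g\mapsto\beta^{-1}g\beta$ is an isomorphism from the stabilizer of $(a,\beta b)$
onto the stabilizer of $(b,\alpha a)$, with inverse
$g\mapsto\alpha^{-1}g\alpha$. Both stabilizers have index at most $\lambda$.
\end{proof}

\begin{center}
REFERENCES
\end{center}

\begin{enumerate}
\item {[A Z]} G. Ahlbrandt and M. Ziegler, \emph{Quasi finitely axiomatizable
totally categorical theories}, Ann. Pure Appl. Logic 30 (1986), 63--82.

\item {[E L]} D. M. Evans and D. Lascar, \emph{The automorphism group of the
field of complex numbers is complete}, in Model Theory of Groups and Automorphism
Groups, London Math. Soc. Lecture Note Ser. 244, 1997, 115--125.

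\item {[H]} E. Hrushovski, \emph{Stable group theory and approximate subgroups},
J. Amer. Math. Soc. 25 (2012), 189--243.

\item {[K S]} R. Kossak and J. H. Schmerl, \emph{The automorphism group of an
arithmetically saturated model of Peano arithmetic}, J. London Math. Soc. 52
(1995), 235--244.

\item {[L1]} D. Lascar, \emph{On the category of models of a complete theory},
J. Symbolic Logic 47 (1982), 249--266.

\item {[L2]} D. Lascar, \emph{Autour d'une propri\'et\'e du petit indice}, Proc.
London Math. Soc. 62 (1991), 25--53.

\item {[L3]} D. Lascar, \emph{Automorphism groups of saturated structures; a
review}, Proceedings of the ICM, Beijing 2002, vol. II; arXiv:math/0304205.

\item {[L Sh]} D. Lascar and S. Shelah, \emph{Uncountable saturated structures
have the small index property}, Bull. London Math. Soc. 25 (1993), 125--131.

\item {[M Sh]} G. Melles and S. Shelah, \emph{A saturated model of an
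unsuperstable theory of cardinality greater than its theory has the small index
property}, arXiv:math/9308216.

\item {[P P]} G. Paolini and F. Pisciotta, \emph{A Galois correspondence for
automorphism groups of structures with the Lascar Property}, arXiv:2506.23586.

\item {[R]} J. Robinson, \emph{The undecidability of algebraic rings and fields},
Proc. Amer. Math. Soc. 10 (1959), 950--957.

\item {[Sh]} S. Shelah, \emph{Classification Theory and the Number of
Nonisomorphic Models}, second edition, North-Holland, 1990.

\item {[S Sz V]} B. Sudakov, E. Szemer\'edi and V. H. Vu, \emph{On a question of
Erd\H{o}s and Moser}, Duke Math. J. 129 (2005), 129--155.

\item {[T Z]} K. Tent and M. Ziegler, \emph{A Course in Model Theory}, Cambridge
University Press, 2012.
\end{enumerate}

\end{document}
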